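# Hierarchies of Labeling Schemes for Hereditary Graph Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A labeling scheme assigns short labels to the vertices of a graph so that adjacency can be decoded from two labels. We show that the computational power of the decoder matters even for hereditary graph classes. For every $k\ge 1$ and $\varepsilon>0$ there is a hereditary class that has labels of $O(\log n)$ bits with a $(k+1)$-fold exponential time decoder, but needs more than $n^{1-\varepsilon}$ bits with any $k$-fold exponential time decoder. We also show that the small hereditary classes have no complete class. Finally, we prove a strict dimension hierarchy for geometric classes, which implies that disk graphs do not reduce to line segment graphs. These results answer questions of Chandoo.

## 1 Introduction

Suppose you are told that the graphs you work with can be stored with $O(\log n)$ bits per vertex, and that the bits of two vertices determine whether they are adjacent. This does not yet give you a data structure. You also need an algorithm that reads the two labels, and the statement promises nothing about its running time. One might hope that a fast algorithm always exists if the class is hereditary, that is, closed under deleting vertices.

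Labeling schemes go back to Muller [Mul88], who asked for a computable decoder, and to Kannan, Naor and Rudich [KNR92], who asked for a polynomial-time one. Chandoo [Cha18] separated the two definitions by proving a time hierarchy theorem. His separating classes are not hereditary, and he posed the corresponding problem for hereditary classes. He also introduced reductions between graph classes. He asked whether the small hereditary classes have a complete member, which inclusions hold among the geometric classes, and in particular whether disk graphs reduce to line segment graphs.

We prove the following.

1. **The time hierarchy holds for hereditary classes**, and a weaker decoder cannot be compensated for by labels of length $n^{1-\varepsilon}$ (Theorem 3.1). In particular, the two original definitions differ on hereditary classes.
2. **There is no complete small hereditary class** (Theorem 3.5).
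3. **The geometric classes form a strict hierarchy.** We determine a dimension, monotone under reductions, for all dot product, ball and line segment graphs (Theorem 4.1). Simulating such a class with tests of lower dimension takes $\Omega(\log n)$ tests per pair of vertices, as many as it takes to read off both vertices.

The following is a short account of related work. Hatami and Hatami [HH22] refuted the implicit graph conjecture by constructing small hereditary classes with no labeling scheme at all. Their classes therefore do not distinguish between decoders. Section 3 uses their idea of closing sparse random graphs under induced subgraphs, which was developed further in [BDSZZ24]. We keep only one graph of each order, so that the class retains a labeling scheme, and we choose it by diagonalization as in [Cha18].

Section 4 combines two methods from range searching. These are multi-level partitions, and lower bounds from ranges with small pairwise intersections [CR96]. The idea of counting parameters separately for each test appears in [AAEKS25]. Separations between linear and polynomial predicates follow from [BCSTT21]. Biclique decompositions of semialgebraic graphs are studied in [Do19, CS26], and an infinite hierarchy of oracles based on integer inner products is given in [CLV19].

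Two more ambitious goals are not reached here. We do not determine the label length that geometric classes need when the decoder is unrestricted, and we do not separate polynomial from exponential time on hereditary classes.

**Overview of the Paper.** Section 2 fixes the terminology. Section 3 proves the first two results and Section 4 proves the third; they can be read independently. Section 5 lists open questions.

## 2 Preliminaries

**General Notation.** Graphs are finite, undirected and without loops. We write $[n]=\{1,\dots,n\}$, and $\log n$ means $\lceil\log_2 n\rceil$. Let $\exp^1(x)=2^x$ and $\exp^{k+1}(x)=2^{\exp^k(x)}$. The class $k\mathsf{EXP}$ consists of the languages decidable in time $\exp^k(m^{O(1)})$ on inputs of length $m$. We write $\mathsf R$ for the decidable languages and $\mathsf{ALL}$ for all languages. As in [Cha18], a graph class is *small* if it has $2^{O(n\log n)}$ graphs on $n$ vertices.

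**Labeling Schemes.** A *decoder* is a language $F\subseteq\{0,1\}^*$. It *labels* a graph $G$ with $\ell$ bits if there is a map $\lambda\colon V(G)\to\{0,1\}^\ell$ such that for all $u,v$,
$$uv\in E(G)\iff \lambda(u)\lambda(v)\in F .$$
For a set of languages $\mathsf A$, a graph class lies in $\mathsf{GA}$ if there are $F\in\mathsf A$ and $c\in\mathbb N$ such that $F$ labels every $n$-vertex graph of the class with $c\log n$ bits. Thus $\mathsf{GALL}$ consists of the classes that have a labeling scheme. All of them are small.

**Reductions.** We write $\mathcal C\preceq\mathcal D$ if there are $k\in\mathbb N$ and a $k$-ary boolean function $f$ with the following property. For every $G\in\mathcal C$ there are $H_1,\dots,H_k\in\mathcal D$ and maps $\varphi_i,\psi_i\colon V(G)\to V(H_i)$ such that for all $u\ne v$,
$$uv\in E(G)\iff f(x_1,\dots,x_k)=1,$$
where $x_i=1$ iff $\varphi_i(u)\psi_i(v)\in E(H_i)$.

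The algebraic and subgraph reductions of [Cha18] are special cases of $\preceq$, so our negative results hold for both. For the geometric target classes below, $\preceq$ coincides with the subgraph reduction. Indeed, the graphs $H_i$ can be placed in one graph of the class, whose order can then be adjusted by deleting and adding vertices.

**Geometric Classes.** The class $\mathrm{Ball}_k$ consists of the intersection graphs of balls in $\mathbb R^k$, and $\mathrm{Seg}_k$ of those of line segments in $\mathbb R^k$. Thus $\mathrm{Ball}_2$ is the class of disk graphs. A graph is in $\mathrm{Dot}_k$ if its vertices can be assigned vectors in $\mathbb R^k$ such that distinct vertices are adjacent iff their dot product is at least $1$.

## 3 Hierarchy of Hereditary Classes

**Theorem 3.1.** *Let $0<\varepsilon<1$.*

*(a) For every $k\ge1$ there is a hereditary class $\mathcal C\in\mathsf G(k+1)\mathsf{EXP}$ with the following property. For every decoder $F\in k\mathsf{EXP}$ and all sufficiently large $n$, some $n$-vertex graph in $\mathcal C$ is not labeled by $F$ with $\ell$ bits for any $\ell\le n^{1-\varepsilon}$.*

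*(b) There is a hereditary class in $\mathsf{GALL}$ that has this property for every $F\in\mathsf R$.*

**Corollary 3.2.** *Each of the inclusions*
$$\mathsf{GEXP}\subsetneq\mathsf{G2EXP}\subsetneq\dots\subsetneq\mathsf{GR}\subsetneq\mathsf{GALL}$$
*remains strict when restricted to hereditary classes.*

The bound $n^{1-\varepsilon}$ cannot be improved to $n^{1-o(1)}$. Alon [Alo24] showed that every small hereditary class has labels of $O(n^{1-1/d}\log n)$ bits for some $d$. His labels list the positions at which a row of the suitably ordered adjacency matrix changes value, so they are decodable in polynomial time.

The idea of the proof is to take one hard graph $G_n$ for every $n$, all of whose small subgraphs are very sparse. An induced subgraph of $G_n$ is then either sparse enough to be labeled directly, or so large that its labels have room for the names of its vertices in $G_n$.

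For $0<\alpha<1$ let $c_\alpha=\lceil 6/\alpha\rceil$. We call an $n$-vertex graph *$\alpha$-sparse* if every set of $s$ vertices with $1\le s\le n^{\alpha/2}$ spans fewer than $c_\alpha s$ edges.

**Lemma 3.3.** *For all sufficiently large $n$ there are at least $2^{n^{2-\alpha}}$ $\alpha$-sparse graphs on the vertex set $[n]$.*

*Proof.* Let $c=c_\alpha$ and include each edge independently with probability $p=4n^{-\alpha}$. The expected number of edges is $(2-o(1))n^{2-\alpha}$. By Chebyshev's inequality there are at least $n^{2-\alpha}$ edges with probability tending to $1$.

For $s\le n^{\alpha/2}$, the probability that some $s$ vertices span at least $cs$ edges is at most
$$n^s\left(\frac{e\,s\,p}{2c}\right)^{cs}\le\bigl(n\,(sn^{-\alpha})^c\bigr)^s\le\bigl(n^{1-c\alpha/2}\bigr)^s\le n^{-2s}.$$
The first inequality uses $c\ge 2e$. The sum over $s\ge1$ tends to $0$. Hence some $\alpha$-sparse graph on $[n]$ has at least $n^{2-\alpha}$ edges, and all of its spanning subgraphs are $\alpha$-sparse as well. ∎

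**Lemma 3.4.** *For every $n$ let $G_n$ be an $\alpha$-sparse graph on $[n]$, and let $\mathcal C$ be the class of all induced subgraphs of these graphs. Then $\mathcal C\in\mathsf{GALL}$. Moreover, on labels of length $m$ the decoder runs in polynomial time, apart from computing at most one graph $G_n$ with $n\le2^m$.*

*Proof.* Let $G$ be an induced subgraph of $G_n$ with $N\ge2$ vertices. The first bit of each label states which of the following two cases applies.

Suppose $N\le n^{\alpha/2}$. Then every nonempty induced subgraph of $G$ has a vertex of degree less than $2c_\alpha$, and we use the scheme of [KNR92]. Number the vertices from $1$ to $N$ and repeatedly delete a vertex of degree less than $2c_\alpha$. Its label holds its own number and the numbers of its remaining neighbors. Two vertices are adjacent iff one of them lists the other.

Suppose $N>n^{\alpha/2}$. The label of a vertex holds $n$ and the name of the vertex in $G_n$. The decoder computes $G_n$ and looks up the pair.

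In the second case $n<N^{2/\alpha}$, so both kinds of label have $O(\log N)$ bits. We pad them to a common length $c\log N$. The decoder rejects all other strings, including the empty string, which covers $N=1$. ∎

*Proof of Theorem 3.1.* Let $\alpha=\varepsilon/2$.

(a) Let $M_1,M_2,\dots$ be an effective enumeration of Turing machines, and let $T(n)=\exp^{k+1}((\log n)^2)$. Let $F_{i,n}$ be the set of strings that $M_i$ accepts within $T(n)$ steps. Let $\mathcal A_n$ be the set of graphs on $[n]$ that are labeled by $F_{i,n}$ with $\ell$ bits for some $i\le n$ and some $\ell\le n^{1-\varepsilon}$.

Such a graph is determined by $i$, by $\ell$ and by its $n$ labels. For large $n$ this gives
$$|\mathcal A_n|\le n(n+1)\,2^{n^{2-\varepsilon}}<2^{n^{2-\alpha}}.$$
By Lemma 3.3 there is then an $\alpha$-sparse graph on $[n]$ outside $\mathcal A_n$. Let $G_n$ be the lexicographically first one. For the finitely many $n$ for which none exists, let $G_n$ be edgeless. Let $\mathcal C$ be the class of induced subgraphs of the graphs $G_n$.

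Suppose $F\in k\mathsf{EXP}$ is decided by $M_i$ within the corresponding time bound. Every polynomial in $2n$ is eventually smaller than $2^{(\log n)^2}$. Hence, for all large $n$, the machine $M_i$ halts within $T(n)$ steps on all inputs of length at most $2n$. Thus $F$ and $F_{i,n}$ agree on these inputs. Since $G_n\notin\mathcal A_n$, the decoder $F$ does not label $G_n$ with at most $n^{1-\varepsilon}$ bits.

To compute $G_n$ we go through all graphs on $[n]$. We test sparseness by inspecting all vertex sets, and we test membership in $\mathcal A_n$ by trying all machines and all labelings. This takes time $2^{O(n^2)}T(n)^{O(1)}$. For $n\le2^m$ and $k\ge1$ this is at most $\exp^{k+1}(m^{O(1)})$. Lemma 3.4 now gives $\mathcal C\in\mathsf G(k+1)\mathsf{EXP}$.

(b) Let $F_1,F_2,\dots$ be a list of all decidable languages, and repeat the construction with $F_i$ in place of $F_{i,n}$. The counting argument is unchanged, and Lemma 3.4 gives $\mathcal C\in\mathsf{GALL}$. ∎

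The same two lemmas settle the question of complete classes.

**Theorem 3.5.** *For every small hereditary class $\mathcal D$ there is a hereditary class $\mathcal C\in\mathsf{GALL}$ with $\mathcal C\not\preceq\mathcal D$. Hence neither the small hereditary classes nor the hereditary classes in $\mathsf{GALL}$ have a complete member.*

*Proof.* Let $\mathcal A_n$ be the set of graphs on $[n]$ that can be represented as in the definition of $\preceq$, using $k\le\log n$ graphs from $\mathcal D$ and some function $f$.

Since $\mathcal D$ is hereditary, we may restrict each $H_i$ to the at most $2n$ vertices in the images of $\varphi_i$ and $\psi_i$. Since $\mathcal D$ is small, there are then $2^{O(n\log n)}$ choices for each triple $(H_i,\varphi_i,\psi_i)$. There are at most $2^{2n}$ choices for $f$. Thus $|\mathcal A_n|=2^{O(n\log^2n)}$.

By Lemma 3.3, for every large $n$ there is a $\frac12$-sparse graph $G_n\notin\mathcal A_n$. By Lemma 3.4 the induced subgraphs of these graphs form a class $\mathcal C\in\mathsf{GALL}$. A reduction from $\mathcal C$ to $\mathcal D$ uses a fixed $k$, so it would place $G_n$ in $\mathcal A_n$ for all large $n$. ∎

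## 4 Reductions Between Geometric Classes

The number of coordinates of an object is not preserved by reductions. A line segment in the plane has four coordinates, yet intersection can be decided by comparing points with lines, and these have two each. We therefore count the coordinates used by a single test.

### 4.1 The Dimension of a Graph Class

A semialgebraic set has *complexity at most $b$* if it is a boolean combination of at most $b$ polynomial inequalities of degree at most $b$.

Let $X$ and $Y$ be finite sets, whose elements we call *rows* and *columns*. A *$(D,b)$-test* on $X\times Y$ assigns a point $p_y\in\mathbb R^D$ to every column and a set $S_x\subseteq\mathbb R^D$ of complexity at most $b$ to every row. It asks whether $p_y\in S_x$. A *$(D,b)$-tree* for a relation $R\subseteq X\times Y$ is a binary decision tree that computes $R$ and has a $(D,b)$-test at every inner node. Different nodes may use unrelated points and sets.

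The *dimension* $\dim\mathcal C$ of a graph class is the least $D\ge1$ for which there are constants $b$ and $K$ such that the adjacency relation of every graph in $\mathcal C$ has a $(D,b)$-tree of depth at most $K$.

Whether $u=v$ can be decided by a test with $D=1$, and tests can be composed with the maps $\varphi_i$ and $\psi_i$. Therefore
$$\mathcal C\preceq\mathcal D\quad\Longrightarrow\quad\dim\mathcal C\le\dim\mathcal D. \tag{1}$$

**Theorem 4.1.** *For all $k\ge2$ we have*
$$\dim\mathrm{Dot}_k=k,\qquad \dim\mathrm{Ball}_k=k+1,\qquad \dim\mathrm{Seg}_2=2,\qquad \dim\mathrm{Seg}_{k+1}=4 .$$
*Moreover, let $\mathcal C$ be one of these classes, let $D=\dim\mathcal C-1$ and let $b$ be fixed. Then for arbitrarily large $n$ there is an $n$-vertex graph in $\mathcal C$ for which every $(D,b)$-tree has depth $\Omega(\log n)$.*

The depth bound is optimal. With $2\log n$ one-dimensional tests we can read the names of both vertices.

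We first show that a shallow tree yields a partition into few rectangles. We then give a relation that has no such partition, and finally we realize this relation in each class.

### 4.2 From Trees to Rectangles

A set $S$ *crosses* a set $W$ if it meets $W$ but does not contain it. We use the polynomial partitioning theorem of Agarwal, Aronov, Ezra and Zahl [AAEZ21], in the form stated in [CS26, Section 2] together with the bound on the number of components given there.

**Fact 4.2.** *For all $D,E,b$ there is a constant $c$ such that the following holds for all sufficiently large $\rho$. Let $V\subseteq\mathbb R^D$ be a variety of dimension $j\ge1$, defined by polynomials of degree at most $E$. For any $m$ semialgebraic sets of complexity at most $b$ there is a polynomial of degree at most $c\rho$ whose zero set $Z$ has these properties:*

- *$V\cap Z$ has dimension at most $j-1$;*
- *$V\setminus Z$ has at most $(c\rho)^j$ connected components;*
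- *each of these components is crossed by at most $m/\rho$ of the sets.*

**Lemma 4.3.** *For all $D$, $b$ and $\delta>0$ there is an $r>1$ with $3\le r^\delta$ such that the following holds. For any $m$ sets in $\mathbb R^D$ of complexity at most $b$, the space $\mathbb R^D$ can be partitioned into at most $r^{D+\delta}$ parts, each crossed by at most $m/r$ of the sets.*

*Proof.* Let $\beta=\delta/2$. Let $N_{j,E}(r)$ be the worst-case number of parts needed to partition a variety of dimension at most $j$, defined in degree at most $E$, so that each part is crossed by at most a $1/r$ fraction of the given sets. We show by induction on $j$ that $N_{j,E}(r)\le Cr^{j+\beta}$ for all $r\ge1$, where $C$ does not depend on $r$.

For $j=0$ the variety has boundedly many points, and we partition it into singletons.

For $j\ge1$ fix a sufficiently large $\rho$ with $c^j\le\rho^\beta/2$ and apply Fact 4.2. The variety $V\cap Z$ needs at most $C'r^{j-1+\beta}$ parts by induction. For each component $W$ of $V\setminus Z$, partition $V$ with parameter $r/\rho$ with respect to the sets that cross $W$, and intersect the parts with $W$. The other sets cross no subset of $W$. Hence
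$$N_{j,E}(r)\le\tfrac12\rho^{j+\beta}\,N_{j,E}(r/\rho)+C'r^{j-1+\beta}.$$
Since $N_{j,E}(r)=1$ for $r\le1$, the claim follows with $C=\max(\rho^{j+\beta},2C')$.

Now take $V=\mathbb R^D$ and choose $r$ so large that $C\le r^\beta$ and $3\le r^\delta$. ∎

A *rectangle* of a relation $R\subseteq X\times Y$ is a set $X'\times Y'$ on which $R$ is constant.

**Lemma 4.4.** *For all $D$, $b$ and $0<\delta\le1$ there is a $\gamma>0$ with the following property. Suppose a relation with $m\ge2$ rows has a $(D,b)$-tree of depth at most $\gamma\log_2m$. Then $X\times Y$ can be partitioned into at most $m^{(D+2\delta)(1+\delta)}$ rectangles, and each column meets at most $m^{2\delta}$ of them.*

*Proof.* Take $r$ from Lemma 4.3 and let $h=\log_rm$ and $\gamma=\delta/\log_2r$. The tree then has depth at most $\delta h$.

We recursively process triples $(X',Y',w)$, where $w$ is a node of the tree that is reached by all pairs in $X'\times Y'$. We start with $X$, $Y$ and the root, and we discard triples in which $X'$ or $Y'$ is empty. If $w$ is a leaf, we output the rectangle $X'\times Y'$.

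Otherwise we apply Lemma 4.3 to the sets $S_x$, $x\in X'$, of the test at $w$. For each part $W$ let $Y_W=\{y\in Y':p_y\in W\}$. We split $X'$ into three sets and continue with each of them together with $Y_W$:

- the rows whose set contains $W$ move to the child of $w$ for the answer yes;
- the rows whose set misses $W$ move to the child for the answer no;
- the at most $|X'|/r$ rows whose set crosses $W$ stay at $w$.

The output rectangles partition $X\times Y$. Each step either descends in the tree or divides the number of rows by at least $r$. The recursion therefore has depth at most $(1+\delta)h$.

A step creates at most $3r^{D+\delta}\le r^{D+2\delta}$ triples, so there are at most $m^{(D+2\delta)(1+\delta)}$ rectangles. A fixed column belongs to at most three of the triples created in a step. It therefore meets at most $3^{(1+\delta)h}\le m^{2\delta}$ rectangles. ∎

### 4.3 Points and Polynomials

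Let $D\ge1$ and let $\Phi=(\phi_0,\dots,\phi_D)$ be linearly independent polynomials in one variable, with integer coefficients, degree at most $g$, and $\phi_0=1$. Set
$$\theta=\frac1{10(D+1)},\qquad\eta=\frac\theta{g+2}.$$

For $Q\in\mathbb N$ let $s=\lceil Q^\eta\rceil$ and define a relation $I_{\Phi,Q}$ as follows.

- The columns are the $Q^{D+1}$ polynomials $p=\sum_ia_i\phi_i$ with $a_0,\dots,a_D\in[Q]$.
- The rows are the points $(t,p(t))$, where $t\in[s]$ and $p$ is a column.
- A row $(t,z)$ is related to a column $p$ iff $p(t)=z$.

**Lemma 4.5.** *For fixed $\Phi$ and $b$, every $(D,b)$-tree for $I_{\Phi,Q}$ has depth $\Omega(\log Q)$.*

*Proof.* Let $m$ be the number of rows. Varying $a_0$ shows that $m\ge Q$. All values $p(t)$ are integers of size $O(Qs^g)$. Hence $m=O(Qs^{g+1})$, and so $m\le Q^{1+\theta}$ for large $Q$.

Let $\delta=\eta/4$, and suppose there is a tree of depth at most $\gamma\log_2m$, with $\gamma$ from Lemma 4.4. Since $\delta\le\theta/12$, the resulting partition has at most
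$$Q^{(1+\theta)(1+\delta)(D+2\delta)}\le Q^{(1+2\theta)(D+\theta)}\le Q^{D+1/2}$$
rectangles.

Each column is related to exactly $s$ rows and meets at most $m^{2\delta}$ rectangles. So it lies in a rectangle that is contained in $I_{\Phi,Q}$ and has at least
$$s/m^{2\delta}\ge Q^{\eta-\eta(1+\theta)/2}$$
rows. For large $Q$ this exceeds $g$.

Two distinct polynomials of degree at most $g$ agree at no more than $g$ points, so such a rectangle has only one column. Hence there are at least $Q^{D+1}$ rectangles, a contradiction. ∎

### 4.4 The Geometric Classes

*Proof of Theorem 4.1.* **Upper bounds.** A vector in $\mathbb R^k$ has $k$ coordinates and a ball has $k+1$. For $\mathrm{Dot}_k$ and $\mathrm{Ball}_k$ a single test suffices, after testing whether $u=v$.

For $\mathrm{Seg}_2$, rotate the plane so that no segment is vertical. Two segments meet iff their projections to the first axis overlap and the difference of their linear functions has a zero in the overlap. The ends of the overlap are projections of endpoints. It therefore suffices to compare the first coordinates of the endpoints, and to decide whether each endpoint lies above, on or below the line of the other segment. Points and non-vertical lines have two coordinates each.

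For $k\ge3$, a generic linear projection from $\mathbb R^k$ to $\mathbb R^3$ keeps disjoint segments disjoint. Hence $\mathrm{Seg}_k=\mathrm{Seg}_3$.

In $\mathbb R^3$, choose a projection to $\mathbb R^2$ that is injective on each of the finitely many lines and planes spanned by pairs of segments. Two segments meet iff their lines are coplanar and their projections meet. After a generic rotation each line is described by four coordinates, and being coplanar with a fixed line is a polynomial condition of bounded degree in them. Thus $\dim\mathrm{Seg}_3\le4$.

**Lower bounds.** In each case we construct a graph of the class with $Q^{O(1)}$ vertices such that $I_{\Phi,Q}$ is decided by at most two adjacency queries. The claims then follow from Lemma 4.5.

*The class $\mathrm{Dot}_k$, with $D=k-1$.* Let $\phi_i=t^i$. Represent a column by $(a_0,\dots,a_D)$. Every row $(t,z)$ has $z\ge1$. Represent it by the two vectors
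$$(1,t,\dots,t^D)/z'\qquad\text{with } z'=z\pm\tfrac12 .$$
The dot product with the column $p$ is at least $1$ iff $p(t)\ge z'$. The two answers determine whether $p(t)=z$.

*The class $\mathrm{Ball}_k$, with $D=k$.* Let $x(t)=(t,\dots,t^{k-1})$ and
$$\Phi=\bigl(1,\;t,\;\dots,\;t^{k-1},\;-|x(t)|^2\bigr).$$
These polynomials are independent because the last one has degree $2k-2\ge k$. For a small $\tau>0$, represent a column by the set
$$\Bigl\{(x,w)\in\mathbb R^{k-1}\times\mathbb R\;:\;a_k(|x|^2+w^2)+\frac w\tau\le a_0+\sum_{i=1}^{k-1}a_ix_i\Bigr\}.$$
This is a ball, since $a_k>0$ and the origin lies in its interior.

The point $(x(t),\tau z')$ lies in this ball iff $z'+a_k\tau^2z'^2\le p(t)$. Let $z'=z\pm\frac12$ and let $\tau$ be small enough. Then the point lies in the interior if $z'<p(t)$, and outside the ball otherwise. Represent each row by sufficiently small balls around its two points.

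*The class $\mathrm{Seg}_2$, with $D=1$.* Let $\Phi=(1,t)$. Represent a column by the graph of $p$ over $[0,s+1]$. Represent a row $(t,z)$ by the vertical segment from $(t,z-\frac14)$ to $(t,z+\frac14)$. These meet iff $p(t)=z$.

*The class $\mathrm{Seg}_3$, with $D=3$.* Let $\Phi=(1,t,t^2,t^3)$. Represent a column by the line
$$\{(-a_2-a_3w,\;a_0+a_1w,\;w):w\in\mathbb R\},$$
and a row $(t,z)$ by the line $\{(x,\,t^2x+z,\,t):x\in\mathbb R\}$. They meet iff $a_0+a_1t=-t^2(a_2+a_3t)+z$, that is, iff $p(t)=z$. Truncate all lines to sufficiently long segments. ∎

**Corollary 4.6.** *Write $\prec$ for a reduction that cannot be reversed. Then*

1. $\mathrm{Seg}_2\prec\mathrm{Ball}_2\prec\mathrm{Ball}_3\prec\cdots$
2. $\mathrm{Dot}_2\prec\mathrm{Dot}_3\prec\mathrm{Dot}_4\prec\cdots$
3. $\mathrm{Seg}_2\prec\mathrm{Seg}_3=\mathrm{Seg}_4=\cdots$

*In particular, disk graphs do not reduce to line segment graphs. Furthermore, the classes defined by polynomial-boolean systems [Cha18] have no complete member.*

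*Proof.* All the reductions are inclusions, except for $\mathrm{Seg}_2\preceq\mathrm{Ball}_2$. For that one, note that each test used for $\mathrm{Seg}_2$ above asks whether a point lies in a half-plane. On finitely many points, we can replace each half-plane by a large disk and each point by a small one.

By Theorem 4.1 and (1), none of the reductions marked $\prec$ can be reversed. A class defined by a polynomial-boolean system has finite dimension. The classes $\mathrm{Dot}_k$ are defined by such systems and have unbounded dimension. ∎

The result can also be stated for matrices. The *sign-rank* of a $\pm1$ matrix is the least rank of a real matrix with the same signs.

**Corollary 4.7.** *For every $d\ge2$ there are arbitrarily large matrices of sign-rank at most $d+1$, with $n$ rows and columns in total, such that every decision tree that computes them by querying matrices of sign-rank at most $d$ has depth $\Omega(\log n)$.*

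*Proof.* Consider a matrix $\operatorname{sign}\langle x,y\rangle$ with $x,y\in\mathbb R^d$. After a change of basis and positive scaling, the last coordinate of every column vector is $\pm1$. One test reads this sign, and a second test, in $\mathbb R^{d-1}$, gives the entry. So each query can be replaced by two $(d-1,b)$-tests for an absolute constant $b$.

Now let $\Phi=(1,t,\dots,t^{d-1})$. The matrix $\operatorname{sign}(p(t)-z')$ with $z'=z\pm\frac12$ has sign-rank at most $d+1$, and two of its entries decide $I_{\Phi,Q}$. Apply Lemma 4.5 with $D=d-1$. ∎

## 5 Summary and Open Questions

Heredity does not make the complexity of a decoder irrelevant. A hereditary class can have logarithmic labels and still need almost linear labels under every computable decoder. Under reductions there is no hardest small hereditary class, and no hardest class defined by polynomial inequalities. The families of ball graphs and dot product graphs do not collapse, whereas the family of line segment graphs collapses at dimension three.

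Our diagonalization searches through all labelings of $G_n$, and this costs doubly exponential time in the label length. Is there a hereditary class in $\mathsf{GEXP}$ that is not in $\mathsf{GP}$? To obtain one by our method, one would need to construct sparse graphs that defeat a given decoder in quasi-polynomial time.

The dimension does not compare classes for which it takes the same value. Does either of $\mathrm{Ball}_k$ and $\mathrm{Dot}_{k+1}$ reduce to the other? How does $\mathrm{Seg}_3$ relate to $\mathrm{Ball}_3$?
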